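\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\DeclareMathOperator{\Law}{Law}
\DeclareMathOperator{\tr}{tr}
\newcommand{\real}{\mathbf R}
\newcommand{\expect}{\mathbf E}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{A short proof of Wasserstein stability for\\ covariance-preconditioned Fokker--Planck equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
\begin{minipage}{.9\textwidth}
\setlength{\parskip}{6pt}
\centerline{\textbf{Abstract}}
We give a short, self-contained proof of the Wasserstein stability estimate of Carrillo and Vaes for the mean field equation of ensemble Kalman methods with a linear forward model.
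After a change of variables, the solution is given by Mehler's formula with a matrix-valued angle, which is an explicit function of the initial covariance.
The estimate then follows from one coupling and a bound on the derivative of one scalar function.
The decay rate is the original one, and the constant no longer depends on the dimension.
\end{minipage}
\end{center}

\section{Introduction}
\label{sec:introduction}

The subject of this note is the nonlocal Fokker--Planck equation
\begin{equation}
\label{eq:pde}
\partial_t f = \nabla \cdot \Big( \mathcal C(f_t) \big( f \, \nabla \Phi_R + \sigma \nabla f \big) \Big),
\qquad u \in \real^d, \quad t \geq 0.
\end{equation}
Here $\sigma \geq 0$, and $\mathcal M(f)$ and $\mathcal C(f)$ stand for the mean and the covariance matrix of a probability measure~$f$.
The potential is the regularized misfit of a linear forward model $G \in \real^{K \times d}$ with data $y \in \real^K$,
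\[
\Phi_R(u) = \tfrac12 \big|\Gamma^{-1/2}(y - Gu)\big|^2 + \tfrac12 \big|\Gamma_0^{-1/2} u\big|^2,
\]
where $\Gamma$ and $\Gamma_0$ are symmetric and positive definite. Thus
\[
\nabla \Phi_R(u) = B^{-1}(u - u_0),
\qquad B^{-1} = \Gamma_0^{-1} + G^T \Gamma^{-1} G,
\qquad u_0 = B G^T \Gamma^{-1} y.
\]
We write $|\cdot|_2$ and $|\cdot|_F$ for the operator and Frobenius norms of a matrix, and $W_2$ for the euclidean Wasserstein distance.

Let $f^1$ and $f^2$ be two solutions, and let $m$, $M$ and $R$ be such that
\begin{equation}
\label{eq:assumptions}
|\mathcal C(f_0^i)|_2 \vee |B|_2 \leq M,
\qquad |\mathcal C(f_0^i)^{-1}|_2 \vee |B^{-1}|_2 \leq m,
\qquad |\mathcal M(f_0^i) - u_0| \leq R,
\qquad i = 1, 2.
\end{equation}
The main theorem of Carrillo and Vaes~\cite[Proposition 3.3]{CV} states that
\begin{equation}
\label{eq:cv}
W_2(f^1_t, f^2_t) \leq C(d) \, \big(1 + m^4 M^4 + m^4 M^{7/2} R\big) \, \gamma(t) \, W_2(f^1_0, f^2_0),
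\end{equation}
with
\begin{equation}
\label{eq:gamma}
\gamma(t) = \frac{\e^{-\sigma t}}{\sqrt{\alpha(t)}^{\,1 + \lfloor 1 \wedge \sigma \rfloor}},
\qquad
\alpha(t) =
\begin{cases}
2t + 1 & \text{if } \sigma = 0, \\
\frac{1}{\sigma}(1 - \e^{-2\sigma t}) + \e^{-2 \sigma t} & \text{if } \sigma > 0.
\end{cases}
\end{equation}
We prove this estimate, for every $\sigma \geq 0$, with the prefactor replaced by $mM + m^3M^3 + m^3M^{5/2}R$.
In particular, \eqref{eq:cv} holds with $C(d) = 1$.

Equation~\eqref{eq:pde} comes from derivative-free methods for inverse problems.
For $\sigma = 0$ it is the mean field description~\cite{HV} of ensemble Kalman inversion~\cite{ILS,SS}.
For $\sigma = 1$ it describes the ensemble Kalman sampler of Garbuno-Inigo, Hoffmann, Li and Stuart~\cite{GHLS}, who observed that the first two moments obey a closed system when the forward model is linear.
The mean field limit is justified in~\cite{DL,Vaes}, and convergence to equilibrium for non-quadratic potentials is studied in~\cite{TC}.

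The proof of~\eqref{eq:cv} in~\cite{CV} writes each solution as a linear image of its initial datum, convolved with a Gaussian.
The linear map is the fundamental matrix of the equation for the mean. It is not computed there, and its dependence on the data is controlled by variation of constants and the Riccati equation for the covariance.
The Gaussian parts are compared by means of the formula for the distance between Gaussians, the matrix arithmetic--geometric mean and Araki--Lieb--Thirring inequalities, and two inequalities for matrix square roots, through which the dimension enters.
A probabilistic variant, said to be similar in spirit, is mentioned without details.

Two later works are close to ours.
Bungert and Wacker~\cite{BW} found that, for deterministic ensemble Kalman inversion, the fundamental matrix is $\sqrt{C(t) C(0)^{-1}}$, where $C(t)$ is the covariance; this amounts to the case $\sigma = 0$ of Proposition~\ref{prop:mehler} below.
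Burger, Erbar, Hoffmann, Matthes and Schlichting~\cite{BEHMS} showed that, for $\sigma = 1$, a time-dependent normalization splits~\eqref{eq:pde} into an Ornstein--Uhlenbeck equation and the moment equations.
They used this to improve the prefactors in the convergence to equilibrium, and they also proved stability of the normalized solutions in a covariance-constrained distance.
We are not aware of a later proof of the estimate~\eqref{eq:cv} between two arbitrary solutions.

Our strategy is to make the representation in~\cite{CV} fully explicit.
In coordinates where $B = I$ and $u_0 = 0$, the solution at time $t$ is the law of
\[
\cos \Theta \; X + \sqrt{\sigma} \, \sin \Theta \; Z,
\qquad \Theta = \arctan \sqrt{\tau \, \mathcal C(f_0)},
\]
where $X \sim f_0$, $Z$ is an independent standard Gaussian vector and $\tau$ is a rescaled time.
This is the classical Mehler formula, with a matrix in place of the angle.
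In view of~\cite{CV,BW,BEHMS}, we regard it as a convenient rewriting of known structure.
Its advantage is that the contraction and the noise are both functions of the single symmetric matrix $\mathcal C(f_0)$, so that one Lipschitz bound for $c \mapsto \arctan \sqrt{\tau c}$ controls them together.
This bound replaces all the tools from~\cite{CV} listed above.

Section~\ref{sec:preliminaries} contains the change of variables and the solution formula.
Section~\ref{sec:stability} contains two elementary lemmata and the proof of the stability estimate.

\section{Preliminaries}
\label{sec:preliminaries}

By a solution we mean a curve $t \mapsto f_t$ of probability measures with finite second moments that is continuous for $W_2$ and satisfies~\eqref{eq:pde} in the sense of distributions.%
\footnote{It is equivalent to ask for weak continuity and locally bounded second moments: testing the equation against cutoffs of $|u|^2$ then shows that the second moment is continuous.}
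No density is required. It is convenient to measure time by
\[
\tau = \tau(t) = 2 \int_0^t \e^{2 \sigma s} \, \dd s,
\qquad \text{so that} \qquad
\dot \tau = 2 (1 + \sigma \tau), \qquad 1 + \sigma \tau = \e^{2 \sigma t}, \qquad 1 + \tau = \e^{2 \sigma t} \alpha(t).
\]
The rate~\eqref{eq:gamma} equals $(1+\tau)^{-1/2}$ if $\sigma < 1$ and $\sqrt{1 + \sigma \tau}/(1+\tau)$ if $\sigma \geq 1$. In both cases,
\begin{equation}
\label{eq:gamma_tau}
\gamma(t)^2 = \frac{1 + (1 \vee \sigma) \, \tau}{(1 + \tau)^2}.
\end{equation}

We use the well-known affine invariance of the equation.
Let $T(u) = B^{-1/2}(u - u_0)$ and let $g_t = T_\sharp f_t$ be the pushforward of a solution.
Then $\mathcal C(g_t) = B^{-1/2} \, \mathcal C(f_t) \, B^{-1/2}$, and the chain rule gives
\begin{equation}
\label{eq:normalized}
\partial_t g = \nabla \cdot \Big( \mathcal C(g_t) \big( u \, g + \sigma \nabla g \big) \Big).
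\end{equation}
Functions of symmetric matrices are defined by the spectral theorem.

\begin{proposition}[Mehler formula]
\label{prop:mehler}
Let $g$ be a solution of~\eqref{eq:normalized} and $C_0 = \mathcal C(g_0)$.
If $X \sim g_0$ and $Z \sim \mathcal N(0, I)$ are independent, then
\begin{equation}
\label{eq:mehler}
g_t = \Law \big( \cos \Theta \; X + \sqrt{\sigma} \, \sin \Theta \; Z \big),
\qquad \Theta = \arctan \sqrt{\tau(t) \, C_0}.
\end{equation}
\end{proposition}

\begin{proof}
Write $C(t) = \mathcal C(g_t)$ and $\hat g_t(\xi) = \int \e^{\ii \xi \cdot u} \, g_t(\dd u)$, and let $U(t)$ solve $\dot U = -CU$ with $U(0) = I$.
Since the drift grows linearly, a cutoff allows us to test~\eqref{eq:normalized} against $\e^{\ii \xi \cdot u}$.
We find that $\hat g$ is $C^1$ in $(\xi, t)$ and that $\partial_t \hat g = - C \xi \cdot (\nabla \hat g + \sigma \xi \hat g)$.
Hence $\e^{\sigma |\xi|^2/2} \, \hat g_t(\xi)$ is constant along the curves $\dot \xi = C \xi$.
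The vector $U^T \xi$ is also constant along these curves, and therefore
\begin{equation}
\label{eq:fourier}
\hat g_t(\xi) = \hat g_0(U^T \xi) \, \exp \Big( - \frac{\sigma}{2} \, \xi \cdot (I - U U^T) \, \xi \Big).
\end{equation}
Taking the Hessian of the logarithm at $\xi = 0$ gives $C = U C_0 U^T + \sigma (I - U U^T)$.
So $U$ solves the closed equation
\[
\dot U = - \big( U C_0 U^T + \sigma (I - U U^T) \big) \, U, \qquad U(0) = I.
\]
The symmetric matrix $V = (I + \tau C_0)^{-1/2} = \cos \Theta$ solves it too. Indeed, $V$ commutes with $C_0$ and satisfies $I - V^2 = \tau C_0 V^2$, whence
\[
\dot V = - (1 + \sigma \tau) \, C_0 V^3 = - \big( V C_0 V + \sigma (I - V^2) \big) \, V.
\]
The right-hand side of the equation is polynomial, so $U = V$ by uniqueness.
Then $I - UU^T = \sin^2 \Theta$, and~\eqref{eq:fourier} is the characteristic function of the law in~\eqref{eq:mehler}.
\end{proof}

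\section{Stability in Wasserstein distance}
\label{sec:stability}

For a random vector $Y$ we set $\|Y\| = (\expect |Y|^2)^{1/2}$. For any deterministic matrix $A$,
\begin{equation}
\label{eq:trace}
\|AY\|^2 = \tr \big( A \, \expect [Y \otimes Y] \, A^T \big) \leq \big| \expect [Y \otimes Y] \big|_2 \, |A|_F^2.
\end{equation}

\subsection{Two elementary estimates}

Neither of the following lemmata is new in substance.
The first is a standard type of bound in the analysis of ensemble methods (compare~\cite[Lemma 2]{Vaes}).
The second is a case of the classical fact that Lipschitz functions of normal matrices are Lipschitz in the Frobenius norm~\cite{Kittaneh,Wihler}.
We include both proofs.

\begin{lemma}[Distance between covariance matrices]
\label{lem:covariance}
If $X_1$ and $X_2$ are random vectors with covariance matrices $C_1, C_2 \preceq \kappa I$, then $|C_1 - C_2|_F \leq 2 \sqrt{\kappa} \, \|X_1 - X_2\|$.
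\end{lemma}

\begin{proof}
Centering does not increase $\|X_1 - X_2\|$, so we may assume that both means vanish.
The matrix $A = C_1 - C_2$ is symmetric, so by the Cauchy--Schwarz inequality and~\eqref{eq:trace},
\[
|A|_F^2 = \tr (A C_1) - \tr (A C_2) = \expect \big[ (X_1 - X_2) \cdot A (X_1 + X_2) \big] \leq \|X_1 - X_2\| \cdot 2 \sqrt{\kappa} \, |A|_F. \qedhere
\]
\end{proof}

\begin{lemma}[Lipschitz functions of symmetric matrices]
\label{lem:lipschitz}
Let $C_1$ and $C_2$ be symmetric matrices with spectra in an interval $J$, let $\theta \colon J \to \real$ be $L$-Lipschitz, and let $\Theta_i = \theta(C_i)$. Then
\[
|\cos \Theta_1 - \cos \Theta_2|_F^2 + |\sin \Theta_1 - \sin \Theta_2|_F^2 \leq L^2 \, |C_1 - C_2|_F^2.
\]
\end{lemma}

\begin{proof}
Let $(v_j)$ and $(w_k)$ be orthonormal eigenbases of $C_1$ and $C_2$, with eigenvalues $\lambda_j$ and $\mu_k$. For every $\phi \colon J \to \real$,
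\[
|\phi(C_1) - \phi(C_2)|_F^2
= \sum_{j,k} \Big( v_j \cdot \big( \phi(C_1) - \phi(C_2) \big) w_k \Big)^2
= \sum_{j,k} \big( \phi(\lambda_j) - \phi(\mu_k) \big)^2 \, (v_j \cdot w_k)^2.
\]
Apply this to $\cos \theta$, to $\sin \theta$ and to the identity, and use $(\cos a - \cos b)^2 + (\sin a - \sin b)^2 \leq (a - b)^2$.
\end{proof}

\subsection{Stability for the mean field equation}

\begin{proposition}[Stability estimate]
\label{prop:main}
Let $\sigma \geq 0$, and let $f^1$ and $f^2$ be solutions of~\eqref{eq:pde} that satisfy~\eqref{eq:assumptions}. Then, for all $t \geq 0$,
\begin{equation}
\label{eq:main}
W_2(f^1_t, f^2_t) \leq \big( mM + m^3 M^3 + m^3 M^{5/2} R \big) \, \gamma(t) \, W_2(f^1_0, f^2_0).
\end{equation}
In particular, \eqref{eq:cv} holds with $C(d) = 1$.
\end{proposition}

\begin{proof}
Fix $t$, and put $\kappa = mM \geq 1$, $r = \sqrt m \, R$, $g^i = T_\sharp f^i$ and $C_i = \mathcal C(g^i_0)$.
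By~\eqref{eq:assumptions},
\[
\kappa^{-1} I \preceq C_i \preceq \kappa I, \qquad |\mathcal M(g_0^i)| \leq r.
\]
Let $(X_1, X_2)$ be an optimal coupling of $g^1_0$ and $g^2_0$, so that $w := \|X_1 - X_2\| = W_2(g^1_0, g^2_0)$, and let $Z \sim \mathcal N(0, I)$ be independent of this pair.
Set $\theta(c) = \arctan \sqrt{\tau c}$ and $\Theta_i = \theta(C_i)$.
Using the same $Z$ in~\eqref{eq:mehler} for both solutions, we obtain
\begin{equation}
\label{eq:coupling}
W_2(g^1_t, g^2_t) \leq \big\| \cos \Theta_2 \, (X_1 - X_2) \big\| + \|D\|,
\end{equation}
where
\[
D = (\cos \Theta_1 - \cos \Theta_2) \, X_1 + \sqrt{\sigma} \, (\sin \Theta_1 - \sin \Theta_2) \, Z.
\]

For $c \geq \kappa^{-1}$ we have $1 + \tau c \geq (1 + \tau)/\kappa$, and so
\begin{equation}
\label{eq:scalar}
0 < \cos \theta(c) = \frac{1}{\sqrt{1 + \tau c}} \leq \sqrt{\frac{\kappa}{1 + \tau}},
\qquad
0 \leq \theta'(c) = \frac{\sqrt \tau}{2 \sqrt c \, (1 + \tau c)} \leq \frac{\kappa^{3/2} \sqrt \tau}{2 (1 + \tau)} =: L.
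\end{equation}
By the first bound and~\eqref{eq:gamma_tau}, the first term in~\eqref{eq:coupling} is at most $\sqrt \kappa \, \gamma(t) \, w$.
The two summands of $D$ are orthogonal in $L^2$, and $\expect [X_1 \otimes X_1] \preceq (\kappa + r^2) I$.
Applying in turn~\eqref{eq:trace}, Lemmata~\ref{lem:lipschitz} and~\ref{lem:covariance}, and~\eqref{eq:gamma_tau}, we get
\begin{align*}
\|D\|^2
&\leq (\kappa + r^2) \, |\cos \Theta_1 - \cos \Theta_2|_F^2 + \sigma \, |\sin \Theta_1 - \sin \Theta_2|_F^2 \\
&\leq (\kappa + r^2) \, (1 \vee \sigma) \, L^2 \cdot 4 \kappa w^2
= \kappa^4 (\kappa + r^2) \, \frac{(1 \vee \sigma) \, \tau}{(1 + \tau)^2} \, w^2
\leq \kappa^4 (\kappa + r^2) \, \gamma(t)^2 \, w^2.
\end{align*}
Therefore $W_2(g^1_t, g^2_t) \leq (\kappa^{1/2} + \kappa^{5/2} + \kappa^2 r) \, \gamma(t) \, w$.

Finally, $T^{-1}$ is $\sqrt M$-Lipschitz and $T$ is $\sqrt m$-Lipschitz, so that
\[
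W_2(f^1_t, f^2_t) \leq \sqrt M \, W_2(g^1_t, g^2_t), \qquad w \leq \sqrt m \, W_2(f^1_0, f^2_0).
\]
This gives the prefactor $\kappa + \kappa^3 + \kappa^{5/2} r$, which is the one in~\eqref{eq:main}.
It is at most $1 + \kappa^4 + \kappa^{7/2} r$, the prefactor in~\eqref{eq:cv} with $C(d) = 1$, because $1 + \kappa^4 - \kappa - \kappa^3 = (\kappa - 1)(\kappa^3 - 1) \geq 0$.
\end{proof}

\begin{remark}[Convergence to equilibrium]
The equilibration rates of~\cite{GHLS,CV} can also be read off~\eqref{eq:mehler}.
Let $f_\infty = \mathcal N(u_0, \sigma B)$, which is the Dirac mass at $u_0$ when $\sigma = 0$.
If $X_\infty \sim \mathcal N(0, \sigma I)$ is independent of $Z$, then $\cos \Theta \, X_\infty + \sqrt \sigma \sin \Theta \, Z$ has the law of $X_\infty$ for any symmetric $\Theta$.
Coupling $X_\infty$ optimally with $X_1$, taking $\Theta = \Theta_1$ and using the first bound in~\eqref{eq:scalar}, we obtain
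\[
W_2(f^1_t, f_\infty) \leq mM \, \frac{\e^{-\sigma t}}{\sqrt{\alpha(t)}} \, W_2(f^1_0, f_\infty).
\]
\end{remark}

\begin{remark}[On the rate]
Let $B = I$, and let $f_0^1$ and $f_0^2$ be translates of one another with covariance $I$.
By~\eqref{eq:mehler} the solutions remain translates, and $W_2(f^1_t, f^2_t) = (1 + \tau)^{-1/2} \, W_2(f^1_0, f^2_0)$.
Hence $\gamma(t)$ is attained for $\sigma \leq 1$, and attained up to a factor $\sqrt \sigma$ for $\sigma > 1$.
We have not tried to optimize the powers of $m$ and $M$ in~\eqref{eq:main}.
\end{remark}

\end{document}
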